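# Integrating semidirect product Lie 2-algebras with one abelian extension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sheng and Zhu proved that the semidirect product of a finite-dimensional Lie algebra with a 2-term representation up to homotopy integrates to a finite-dimensional strict Lie 2-group. We give a short proof that needs no butterflies, no automorphism 2-group and no integration theory for crossed modules. We replace the representation up to homotopy by an ordinary representation and an ordinary 2-cocycle. The 2-group is then a vector space of affine maps on which a Lie group acts by change of variables.

## 1. Introduction

### Known results

Let $\mathfrak g$ be a Lie algebra with a representation up to homotopy on a complex $\mathbb V=(d\colon V_1\to V_0)$. All vector spaces are real and finite-dimensional. The main theorem of Sheng and Zhu [SZ, Corollary 3.13] integrates the Lie 2-algebra $\mathfrak g\ltimes\mathbb V$ to a finite-dimensional strict Lie 2-group. Their proof has five stages.

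1. Integrate the crossed module $\operatorname{End}(\mathbb V)$ to a crossed module $\operatorname{Aut}(\mathbb V)$.
2. Construct the semidirect product of a strict Lie 2-group with a strict representation on $\mathbb V$.
3. Use Noohi's butterflies [N] to strictify the representation over a nonabelian extension of $\mathfrak g$ by $\operatorname{Hom}(V_0,V_1)$.
4. Show that the resulting semidirect product is equivalent to $\mathfrak g\ltimes\mathbb V$.
5. Integrate the crossed module of stage 3 and its morphism to $\operatorname{End}(\mathbb V)$.

We know of no later simplification. The general integration of Henriques [H] and the holonomy construction of Brahic and Ortiz [BO] use infinite-dimensional spaces of paths. The extension in stage 3 is the "fat" extension of [GM], recently studied by Obster [O].

### What is new

We give a new proof, which also produces a smaller and simpler 2-group.

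**Theorem.** *Let $M=\operatorname{Hom}(\operatorname{coker}d,\ker d)\subset\operatorname{Hom}(V_0,V_1)$. There is an abelian extension of $\mathfrak g$ by $M$ whose simply connected group $E$ acts linearly on $\mathbb V$ and has the following property. The formulas*

$$
t(A,m)=(\exp A,\ dm),\qquad (g,\xi)\cdot(A,m)=(gAg^{-1},\ gm-gAg^{-1}\xi)
\tag{1}
$$

*define a crossed module of finite-dimensional, simply connected Lie groups*

$$t\colon\ (M\oplus V_1,+)\longrightarrow E\ltimes V_0$$

*that integrates $\mathfrak g\ltimes\mathbb V$. The equivalence from $\mathfrak g\ltimes\mathbb V$ to its Lie 2-algebra is injective in both degrees.*

The hypotheses and the meaning of "integrates" are those of [SZ]. The last sentence is their sub-Lie-2-algebra property [SZ, Proposition 3.17].

The whole proof is in Section 3. Its only non-elementary inputs are Lie's second and third theorems, each used once for an ordinary Lie algebra. Stages 1, 2 and 5 are replaced by a direct check of (1), which is short because $\exp M$ acts trivially on $\mathbb V$. Stage 3 is replaced by linear algebra. The cost is one choice, a generalized inverse of $d$.

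Section 4 is not needed for the theorem. It recovers the particular model of [SZ] and gives a short proof of their stage 2.

Two ingredients have precedents. Step 1 below is the normal form of Gracia-Saz and Mehta [GM, §6] over a point (see also [AC]); we prove it in full. When $d=0$, the infinitesimal version of (1) is an instance of Wagemann's principal construction [W, §2].

## 2. Definitions

Put $V=V_0\oplus V_1$ and $N=\operatorname{Hom}(V_0,V_1)$. Regard $d$ and the elements of $N$ as operators on $V$, extended by zero. Thus $d^2=0$, and $AB=0$ for $A,B\in N$. The letter $d$ always denotes this operator, never an exterior derivative.

A *chain map* is a degree-preserving operator commuting with $d$. For $A\in N$ put $\delta A=dA+Ad$. For a chain map $T$ and $A,B\in N$,

$$
T\,\delta A=\delta(TA),\quad (\delta A)T=\delta(AT),\quad \delta A\,\delta B=\delta(AdB),\quad [\delta A,B]=AdB-BdA .
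$$

Moreover $M=\ker\delta=\{A\in N: dA=0=Ad\}$.

A *representation up to homotopy* consists of chain maps $\mu_X$, linear in $X\in\mathfrak g$, and a linear map $\nu\colon\Lambda^2\mathfrak g\to N$, such that

$$
\mu_{[X,Y]}-[\mu_X,\mu_Y]=\delta\nu(X,Y),\qquad
\sum_{\rm cyc}\big([\mu_X,\nu(Y,Z)]-\nu([X,Y],Z)\big)=0 .
\tag{2}
$$

The Lie 2-algebra $L=\mathfrak g\ltimes\mathbb V$ has $L_0=\mathfrak g\oplus V_0$, $L_1=V_1$ and differential $d$. For $x=(X,\xi)$, $y=(Y,\eta)$, $z=(Z,\zeta)$ and $m\in V_1$, its brackets are

$$
[x,y]=([X,Y],\ \mu_X\eta-\mu_Y\xi),\qquad [x,m]=\mu_Xm,\qquad l_3(x,y,z)=-\sum_{\rm cyc}\nu(X,Y)\zeta .
$$

A *crossed module of Lie groups* is a homomorphism $t\colon G_1\to G_0$ with a smooth action of $G_0$ on $G_1$ by automorphisms, such that

$$t(g\cdot a)=g\,t(a)\,g^{-1},\qquad t(a)\cdot b=aba^{-1}.$$

The second axiom is the Peiffer identity. A crossed module is the same thing as a strict Lie 2-group, namely $G_1\rtimes G_0\rightrightarrows G_0$.

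Differentiating gives a *strict Lie 2-algebra* $S$. This is a Lie algebra $S_0$, an $S_0$-module $S_1$ and an equivariant map $\tau\colon S_1\to S_0$ such that $\tau(u)\cdot v$ is skew in $u,v$.

A *morphism* $L\to S$ is a map of complexes $(f_0,f_1)$ together with $f_2\colon\Lambda^2L_0\to S_1$, such that

$$f_0[x,y]-[f_0x,f_0y]=\tau f_2(x,y),\tag{M1}$$

$$f_1[x,m]-f_0x\cdot f_1m=f_2(x,dm),\tag{M2}$$

$$\sum_{\rm cyc}\big(f_0x\cdot f_2(y,z)-f_2([x,y],z)\big)=f_1l_3(x,y,z).\tag{M3}$$

It is an *equivalence* if $(f_0,f_1)$ induces an isomorphism on homology. A strict Lie 2-group *integrates* $L$ if its Lie 2-algebra is equivalent to $L$ [SZ, Definition 3.9].

*On signs.* Definition 2.2 of [SZ] prints the $l_3$ term of (M3) with the opposite sign. The sign above is the one compatible with their convention $\sum_{\rm cyc}[[x,y],z]=-d\,l_3(x,y,z)$, as one sees by applying $\tau$ to (M3) and using (M1).

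## 3. Proof of the theorem

### Step 1. An ordinary representation and an ordinary cocycle

Choose $h\in N$ with $dhd=d$, and put $P=1-\delta h$. Then $P^2=P$ and $dP=Pd=0$, so $P(\delta A)P=0$ for all $A\in N$. Define

$$r_X=P\mu_XP,\qquad \theta_X=h\mu_X+P\mu_Xh\ \in N .$$

We have

$$r_Xr_Y=P\mu_X\mu_YP-P\,\delta(\mu_Xh\mu_Y)\,P=P\mu_X\mu_YP .$$

Multiplying the first equation of (2) by $P$ on both sides therefore shows that $r$ is a representation of $\mathfrak g$ by chain maps. Also $\delta\theta_X=(1-P)\mu_X+P\mu_X(1-P)=\mu_X-r_X$, that is,

$$\mu=r+\delta\theta .\tag{3}$$

View $\mu,r,\theta,\nu$ as alternating forms on $\mathfrak g$ with values in the ungraded algebra $\operatorname{End}V$, multiplied by the wedge product. Let $\partial$ be the Chevalley–Eilenberg differential for the trivial action, and $\nabla$ the one for the action $[r_X,\cdot\,]$. Then $\nabla$ is a graded derivation, $\nabla^2=0$ and $\nabla d=0$. Define

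$$\omega=\nu+\nabla\theta+\theta d\theta .$$

Explicitly,

$$
\omega(X,Y)=\nu(X,Y)+[r_X,\theta_Y]-[r_Y,\theta_X]-\theta_{[X,Y]}+\theta_Xd\theta_Y-\theta_Yd\theta_X .
\tag{4}
$$

Equations (2) read $\partial\mu+\mu\mu+\delta\nu=0$ and $\partial\nu+\mu\nu-\nu\mu=0$. Substituting (3) and using $\partial r+rr=0$, they become

$$\delta\omega=0,\qquad \nabla\nu=\nu d\theta-\theta d\nu .$$

The first says that $\omega$ takes values in $M$, so $d\omega=0=\omega d$. The second then gives

$$
\nabla\omega=(\nu+\nabla\theta)\,d\theta-\theta d\,(\nu+\nabla\theta)=\omega d\theta-\theta d\omega=0 ,
$$

where the two terms $\theta d\theta d\theta$ cancel in the middle equality. So $\omega$ is a 2-cocycle with values in the $\mathfrak g$-module $M$.

### Step 2. The 2-group

Let $\mathfrak e=\mathfrak g\oplus M$ be the abelian extension with bracket

$$[(X,A),(Y,B)]=\big([X,Y],\ [r_X,B]-[r_Y,A]-\omega(X,Y)\big).$$

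By Lie's third theorem it has a connected, simply connected group $E$. By Lie's second theorem, the representation $(X,A)\mapsto r_X$ integrates to an action of $E$ on $V$ by chain maps.

The map $\exp\colon M\to E$ has three properties.

- It is a homomorphism, because $M$ is abelian.
- Its image acts trivially on $V$, because $M\subset\mathfrak e$ acts by zero.
- It satisfies $g(\exp A)g^{-1}=\exp(gAg^{-1})$, where $gAg^{-1}$ is a composite of operators on $V$. Indeed, $A\mapsto\operatorname{Ad}_gA$ and $A\mapsto gAg^{-1}$ are representations of the connected group $E$ on $M$ with the same derivative.

Identify $(A,m)\in M\oplus V_1$ with the affine map $\varphi\colon V_0\to V_1$, $\varphi(v)=Av+m$. The action in (1) is then the change of variables

$$\big((g,\xi)\cdot\varphi\big)(v)=g\,\varphi\big(g^{-1}(v-\xi)\big),$$

so it is a linear action of $E\ltimes V_0$. By the first two properties, $t$ is a homomorphism. By the last two, and because $d\,gAg^{-1}=0$,

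$$(g,\xi)\,t(A,m)\,(g,\xi)^{-1}=\big(\exp(gAg^{-1}),\ g\,dm\big)=t\big((g,\xi)\cdot(A,m)\big).$$

Finally, $t(A,m)$ sends $\varphi$ to $\varphi(\,\cdot-dm)$. This equals $\varphi$, because the linear part of $\varphi$ vanishes on $\operatorname{im}d$. Since $M\oplus V_1$ is abelian, this is the Peiffer identity.

Hence (1) is a crossed module, and both groups are simply connected. Its Lie 2-algebra $S$ has $S_0=\mathfrak e\ltimes V_0$, $S_1=M\oplus V_1$ and

$$\tau(A,m)=(0,A,dm),\qquad (X,A,\xi)\cdot(B,m)=\big([r_X,B],\ r_Xm-B\xi\big).$$

### Step 3. The equivalence

Define

$$f_0(X,\xi)=(X,0,\xi),\qquad f_1m=(0,m),\qquad f_2(x,y)=\big(\omega(X,Y),\ \theta_X\eta-\theta_Y\xi\big).$$

As a complex, $S$ is the direct sum of $L$ and $\operatorname{id}\colon M\to M$, and $(f_0,f_1)$ is the inclusion of $L$. So it is injective and induces an isomorphism on homology.

By (3), both sides of (M1) equal $\big(0,\ \omega(X,Y),\ d\theta_X\eta-d\theta_Y\xi\big)$, and both sides of (M2) equal $(0,\theta_Xdm)$.

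The $M$-component of (M3) is the equation $\nabla\omega=0$. Its $V_1$-component is linear in the triple $(\xi,\eta,\zeta)$ and cyclically symmetric, so we may take $\xi=\eta=0$. The left side is then

$$\big(r_X\theta_Y-r_Y\theta_X-\omega(X,Y)-\theta_{[X,Y]}+\theta_X\mu_Y-\theta_Y\mu_X\big)\zeta .$$

By (3), $\theta_X\mu_Y=\theta_Xr_Y+\theta_Xd\theta_Y$. So by (4) this expression equals $-\nu(X,Y)\zeta=l_3(x,y,z)$.

Thus $f$ is an equivalence, and the theorem is proved. ∎

## 4. Complements

### 4.1. The model of Sheng and Zhu

Write $\{A,B\}=AdB-BdA$ and $\rho(X,A)=\mu_X+\delta A$. The strict Lie 2-algebra $\widehat S(\mu,\nu)$ used in [SZ] is

$$\tau\colon N\oplus V_1\to\mathfrak g\oplus N\oplus V_0,\qquad \tau(A,m)=(0,A,dm),$$

with operations

$$
\begin{aligned}
[(X,A,\xi),(Y,B,\eta)]&=\big([X,Y],\ [\mu_X,B]-[\mu_Y,A]+\{A,B\}-\nu(X,Y),\ \rho(X,A)\eta-\rho(Y,B)\xi\big),\\
(X,A,\xi)\cdot(B,m)&=\big([\rho(X,A),B],\ \rho(X,A)m-B\xi\big).
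\end{aligned}
$$

**Corollary** ([SZ, Corollary 3.13]). *$\widehat S(\mu,\nu)$ is a strict Lie 2-algebra containing $S$, and the inclusion is an equivalence. Hence its simply connected integration also integrates $L$.*

*Proof.* First consider $\widehat S(r,\omega)$, defined by the same formulas. The bracket $\{\,,\}$ is the commutator of the associative product $AdB$. The representation $r$ acts on it by derivations, and $\omega$ is a cocycle with central values. So $\mathfrak g\oplus N$ is a Lie algebra. The map $(X,A)\mapsto r_X+\delta A$ is a representation, because $\delta$ is an equivariant homomorphism that kills $\omega$.

The action on $N\oplus V_1$ is the induced action on affine maps $V_0\to V_1$. The formulas show that $\tau$ is equivariant and that

$$\tau(A,m)\cdot(B,n)=(\{A,B\},\ Adn-Bdm),$$

which is skew. So $\widehat S(r,\omega)$ is a strict Lie 2-algebra. Replacing $N$ by $M$ gives exactly $S$, and the quotient complex $N/M\to N/M$ is acyclic.

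Now apply $(X,A,\xi)\mapsto(X,A-\theta_X,\xi)$ in degree 0 and the identity in degree 1. By (3) and (4), we have $\mu_X+\delta(A-\theta_X)=r_X+\delta A$ and

$$
\begin{aligned}
&[\mu_X,B-\theta_Y]-[\mu_Y,A-\theta_X]+\{A-\theta_X,B-\theta_Y\}-\nu(X,Y)\\
&\qquad=[r_X,B]-[r_Y,A]+\{A,B\}-\omega(X,Y)-\theta_{[X,Y]} .
\end{aligned}
$$

So this map is an isomorphism $\widehat S(r,\omega)\to\widehat S(\mu,\nu)$. ∎

In each degree, $\widehat S$ adds $\dim V_0\cdot\dim V_1$ dimensions to $L$, whereas $S$ adds only $\dim\ker d\cdot\dim\operatorname{coker}d$.

### 4.2. Semidirect products of strict 2-groups

Our proof avoids [SZ, Theorem 3.5], but that result also has a short proof.

Let $t\colon H_1\to H_0$ be a crossed module of Lie groups. A strict morphism from it to $\operatorname{Aut}(\mathbb V)$ amounts to a representation of $H_0$ on $V$ by chain maps and a smooth map $\Psi\colon H_1\to N$, such that $t(a)$ acts as $1+\delta\Psi_a$ and

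$$\Psi_{ab}=\Psi_a+\Psi_b+\Psi_ad\Psi_b,\qquad \Psi_{x\cdot a}=x\Psi_ax^{-1}.\tag{5}$$

Consider the Lie groupoid $H_0\times H_1\times V_0\times V_1\rightrightarrows H_0\times V_0$, a product of two action groupoids. The arrow $(x,a,\xi,m)$ goes from $(x,\xi)$ to $(t(a)x,\xi+dm)$. Composition multiplies the $H_1$-entries and adds the $V_1$-entries.

**Proposition** ([SZ, Theorem 3.5]). *This groupoid is a strict Lie 2-group, with group of objects $H_0\ltimes V_0$ and multiplication*

$$(x,a,\xi,m)(y,b,\eta,n)=\big(xy,\ a(x\cdot b),\ \xi+x\eta,\ m+t(a)xn+\Psi_ax\eta\big).$$

*Proof.* Define $T\colon V\to V_0$ by $T(\eta,n)=\eta+dn$, and put $R_a=1+\Psi_aT$. By (5), $R_aR_b=R_{ab}$ and $xR_ax^{-1}=R_{x\cdot a}$. Each $R_a$ is invertible, being triangular with diagonal blocks $1$ and $t(a)$. So $(x,a)\mapsto R_ax$ is a representation of $\Gamma=H_0\ltimes H_1$ on $V$.

The displayed multiplication is that of the ordinary semidirect product $\Gamma\ltimes V$. The unit and source maps are homomorphisms. So is the target map, since $TR_a=t(a)T$.

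Composable arrows meeting at an object $p$ have the form $k1_p$ and $1_pl$, where $k$ has trivial source and $l$ has trivial target. Their composite is $k1_pl$, because

$$(1,b,0,\ n-\Psi_b(\xi+dm))\,(x,a,\xi,m)=(x,ba,\xi,m+n).$$

Composition is therefore a homomorphism provided every such $k$ commutes with every such $l$. This is the familiar commuting-kernels criterion; see [L].

Write $k=(1,a,0,m)$ and $l=(t(b)^{-1},b,-dn,n)$. Their $\Gamma$-components commute by the Peiffer identity. Moreover $R_a$ fixes $(-dn,n)$, and $R_b\,t(b)^{-1}$ fixes $(0,m)$. Hence $kl=lk$. ∎

### 4.3. The omni-Lie algebra

The application in [SZ] has $\mathfrak g=\mathfrak{gl}(W)$, $V_0=V_1=W$, $d=\operatorname{id}$, $\mu_X=\frac12X$ and $\nu(X,Y)=\frac14[X,Y]$. Here $M=0$, so no extension is needed and $f$ is an isomorphism.

After (3), the proof used only that $r$ is a representation by chain maps with $\mu=r+\delta\theta$. We may therefore take $r_X=X$ and $\theta_X=-\frac12X$. The omni-Lie 2-algebra is then isomorphic, by the non-strict morphism $f$, to the Lie 2-algebra of

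$$W\hookrightarrow GL(W)\ltimes W,$$

the translation subgroup of the affine group.
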